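\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{On a problem of Das, Dragani\'c and Steiner on divisible subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\ge2$ and let $H$ be a subcubic graph with $n$ vertices and $m$ edges. Denote by $f(H,q)$ the least integer $f$ such that every graph with a $K_f$-minor contains a subdivision of $H$ in which each edge is replaced by a path of length divisible by $q$. Das, Dragani\'c and Steiner proved that $f(H,q)\le 7mq+8n+14q$ and asked whether the trivial lower bound is the true value. We show that it is for all large moduli: there is an absolute constant $q_0$ such that
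\[
        f(H,q)=m(q-1)+n
\]
for every $q\ge q_0$ and every subcubic graph $H$. The result holds for arbitrary edge weights in $\Z_q$.
\end{abstract}

\section{Introduction and statement of the theorem}

A subdivision of a graph $H$ is \emph{$q$-divisible} if every edge of $H$ is replaced by a path whose length is a multiple of $q$. Alon and Krivelevich~\cite{AK} proved that, for every subcubic graph $H$ and every $q\ge2$, there is a least integer $f(H,q)$ such that every graph with a $K_{f(H,q)}$-minor contains a $q$-divisible subdivision of $H$. The restriction on the degrees is necessary, since subcubic graphs can have arbitrarily large complete minors.

The bound in~\cite{AK} is superexponential. Das, Dragani\'c and Steiner~\cite{DDS} found the order of magnitude: if $H$ has $n$ vertices and $m$ edges, then
\begin{equation}\label{eq:dds}
        m(q-1)+n\le f(H,q)\le 7mq+8n+14q.
\end{equation}
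They then asked for the exact value~\cite[Problem 4.1]{DDS}.

\begin{quote}
Is $f(H,q)=m(q-1)+n$ for every $q$ and every subcubic graph $H$ with $n$ vertices and $m$ edges?
\end{quote}

Hou and Wang~\cite{HW} studied the special case in which the complete minor is a subdivision. This leads to the least integer $s_q(H)$ such that every $\Z_q$-edge-weighted complete graph on $s_q(H)$ vertices contains a subdivision of $H$ whose paths all have weight $0$. They proved that $s_q(H)\le(2q-1)m+2n-1+4q$, with a better bound for prime $q$. They also showed that $s_q(H)=m(q-1)+n$ when $H$ is a tree, and when $q=2$ and $H$ is $5$-degenerate. To our knowledge these are the best previous results, and neither parameter was known for any cubic graph and any $q\ge3$. We determine both for all large $q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$, and let $H$ be a subcubic graph with $n$ vertices and $m$ edges. Then every $\Z_q$-edge-weighted graph with a $K_{m(q-1)+n}$-minor contains a subdivision of $H$ in which each edge is replaced by a path of weight $0$. In particular,
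\[
        f(H,q)=s_q(H)=m(q-1)+n.
\]
\end{theorem}

\begin{remark}
The constant $q_0$ does not depend on $H$, but it comes from Ramsey's theorem and is very large. We do not settle the problem for the finitely many moduli $q<q_0$. Using \eqref{eq:dds} for those moduli, we get $f(H,q)\le m(q+O(1))+n$ uniformly in $H$ and $q$.
\end{remark}

\section{Preliminaries and overview of the main result}\label{sec:prelim}

All weights lie in $\Z_q$, and the weight of a path is the sum of the weights of its edges.

\begin{definition}[models]
A \emph{model} is a family of disjoint trees in a weighted graph, called \emph{bags}, together with one edge between every two bags. We subdivide the edge between bags $X$ and $Y$ by an auxiliary vertex $o(XY)$, called a \emph{port}, giving one half the old weight and the other half weight $0$. Let $X^+$ be the tree $X$ with its ports attached as leaves.
\end{definition}

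A graph with a $K_f$-minor contains a model with $f$ bags, and every set of bags forms a model. Let $d_X(A,B)$ be the weight of the path in $X^+$ from $o(XA)$ to $o(XB)$. A \emph{tripod} $(X;A,B,C)$ consists of four distinct bags. Its \emph{centre} is the vertex of $X$ common to the three paths between $o(XA)$, $o(XB)$ and $o(XC)$. Writing $\lambda_X(A;B,C)$ for the weight of the path from the centre to $o(XA)$, we have
\begin{equation}\label{eq:tripod}
        d_X(A,B)=\lambda_X(A;B,C)+\lambda_X(B;A,C).
\end{equation}

\begin{definition}[routes, bridges and links]
A \emph{route} of length $k\ge1$ is a sequence $X_0X_1\dots X_k$ of distinct bags. It describes a path from $o(X_0X_1)$ to $o(X_{k-1}X_k)$, of weight
\[
        w(X_0\dots X_k)=\sum_{i=1}^{k-1}d_{X_i}(X_{i-1},X_{i+1}).
\]
A \emph{bridge} of length $k$ is such a route with four further bags, the \emph{feet} $A,B$ at $X_0$ and $C,D$ at $X_k$. It describes a path between the centres of two tripods, of weight
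\[
        \lambda_{X_0}(X_1;A,B)+w(X_0\dots X_k)+\lambda_{X_k}(X_{k-1};C,D).
\]
A \emph{link} is a bridge of weight $0$.
\end{definition}

\begin{definition}[switches]
A \emph{switch} is a route $AA'ZB'B$. Its \emph{value} is $w(AA'ZB'B)-w(AA'B'B)$. For a set $U$ of bags, let $T(U)$ be the set of values of the switches in $U$, and let $K(U)$ be the subgroup of $\Z_q$ that they generate.
\end{definition}

If we delete from a route a bag other than the first two and the last two, the weight decreases by the value of a switch. So two routes in $U$ with the same first two and the same last two bags have congruent weights modulo $K(U)$.

\begin{definition}[gadgets and connectors]
A \emph{gadget} is a set $Q$ of bags with a \emph{base route} $X_0\dots X_k$ in $Q$ and a set $I\ni0$ of \emph{increments}, such that the following holds. For each $a\in I$ there is a path of weight $w(X_0\dots X_k)+a$ from $o(X_0X_1)$ to $o(X_{k-1}X_k)$ in the model $Q$ which avoids $X_0$ and $X_k$. If $I$ contains a subgroup $K$, the gadget is a \emph{$K$-connector}.
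\end{definition}

A switch of value $t$ is a gadget with increments $\{0,t\}$. Two disjoint gadgets with increments $I$ and $I'$ can be \emph{concatenated}, by writing one base route after the other. The result is a gadget with increments $I+I'$.

\begin{definition}[stubs and zero embeddings]
We allow each vertex $v$ of a subcubic graph $H$ to carry up to $3-\deg(v)$ \emph{stubs}. A \emph{zero embedding} of $H$ in a model is a subdivision of $H$, with branch vertices in bags and all paths of weight $0$, together with one further path for each stub. This path has arbitrary weight and runs from the branch vertex of the stub to a port $o(XY)$, where the bag $Y$, the \emph{exit} of the stub, contains no vertex of the embedding. The stub paths avoid each other and the subdivision except at their first vertices, and their exits are distinct.
\end{definition}

For example, a link is a zero embedding of a single edge with two stubs at each end. Besides Ramsey's theorem for hypergraphs, we use two known results.

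\begin{theorem}[Kneser \cite{Kneser}]\label{thm:kneser}
Let $I_1,\dots,I_N$ be nonempty subsets of a finite abelian group, and let $K'$ be the stabilizer of their sum. Then $|I_1+\dots+I_N|\ge\sum_i|I_i|-(N-1)|K'|$.
\end{theorem}

\begin{theorem}[see Fox and Sudakov \cite{FS}]\label{thm:dense}
For every $\eta>0$ there is $\gamma>0$ such that every graph with $N$ vertices and at least $\eta N^2$ edges contains every bipartite graph with maximum degree at most $3$ and at most $\gamma N$ vertices.
\end{theorem}

\subsection{Overview of the proof}

Our plan comes from the work of Alvarado, Colucci and Parente~\cite{ACP} on zero-sum forests. They play two situations against each other. In a flexible host, disjoint local switches act independently and reach every residue. In a rigid host, the colors are determined by labels on the vertices, and an embedding can be written down. For us, a switch inserts one bag into a path, and a model is rigid if it has no link of length at most $0.999q$. The proof has four steps:
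\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item a rigid model behaves like a complete graph with constant weights, apart from a few bags that can all be absorbed into one path;
\item a set of bags with few switch values contains an efficient gadget or a small configuration of links;
\item gadgets combine into connectors with only slightly more than $q$ bags;
\item in a flexible model, the bags saved by one short link pay for the connectors around it, and induction applies.
\end{enumerate}

Connectors made from switches, and the descent to a subgroup when the switches run out, are ideas of~\cite{DDS}. Kneser's theorem is applied to switching gadgets in~\cite{KLMS}. Growing a set of path weights step by step is a standard method for zero-sum cycles~\cite{MS,CGHS,Diwan}. The main new ingredients are the rigidity in (i) and the size of the connectors in (iii).

\section{Lower bound}\label{sec:lower}

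We recall the observation behind the left side of \eqref{eq:dds}.

\begin{proposition}\label{prop:lower}
If $H$ is subcubic with $n$ vertices and $m$ edges, then $f(H,q)$ and $s_q(H)$ are at least $m(q-1)+n$.
\end{proposition}

\begin{proof}
Give weight $1$ to every edge of a complete graph. A path of weight $0$ between two distinct vertices has at least $q-1$ inner vertices. Hence the required subdivision has at least $m(q-1)+n$ vertices.
\end{proof}

\section{Upper bound}\label{sec:upper}

Throughout this section $q$ is larger than a suitable absolute constant, and
\[
        c=10^{-3},\qquad \eps=10^{-5},\qquad L=\lfloor(1-c)q\rfloor.
\]
A link is \emph{short} if its length is at most $L$. The following statement, with $\sigma=0$, completes the proof of Theorem~\ref{thm:main}. We deduce it first from two propositions, which are proved in the subsections below.

\begin{theorem}[upper bound]\label{thm:upper}
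Let $H$ be a subcubic graph with $n$ vertices, $m$ edges and $\sigma$ stubs, where $\sigma=0$ if $m\in\{1,2\}$. Then every model with at least $m(q-1)+n+\sigma$ bags contains a zero embedding of $H$.
\end{theorem}

\begin{proof}
We use induction on $m$. An isolated vertex with $i$ stubs can be embedded using $1+i$ bags. This settles $m=0$ and allows us to assume that $H$ has no isolated vertices.

Suppose that $m\in\{1,2\}$. If $H$ is a path, take a path through $mq+1$ bags and choose a vertex on it in each bag. The initial segments ending at some $m+1$ of these vertices have equal weights, which gives the embedding. If $H$ consists of two disjoint edges, apply this to two sets of $q+1$ bags.

Let $m\ge3$. If there is no short link, then Proposition~\ref{prop:rigid} applies. Otherwise fix a short link and an edge $uv$ of $H$. Form $H'$ by deleting $u$ and $v$ and, if exactly one or two edges remain, deleting those edges as well. Replace each end in $H'$ of a deleted edge by a stub. Let $t$ be the number of deleted edges other than $uv$, so that $t\le\min\{6,m-1\}$.

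By Proposition~\ref{prop:flexible}, we may assume that there are $t$ disjoint $\Z_q$-connectors, disjoint from the link, each with at most $(1+\eps)q+O(1)$ bags. The number of remaining bags is at least
\[
 m(q-1)+n+\sigma-(L+5)-t(1+\eps)q-O(1)\ \ge\ (m-1-t)(q-1)+n+\sigma+12,
\]
because $c>6\eps$. By induction, they contain a zero embedding of $H'$.

Use the link for $uv$. Its stubs serve for the other edges and stubs at $u$ and $v$. Each of the $t$ missing edges now has a stub at both ends. Join the two exits through the base route of a connector, and choose the increment that makes the weight of the whole path $0$.
\end{proof}

\subsection{Models without short links}

A \emph{tail} of length $k$ is a route $X_0\dots X_k$ with two further bags $A,B$, its feet at $X_0$. It \emph{ends at} $(X_{k-1},X_k)$, and its weight is $\lambda_{X_0}(X_1;A,B)+w(X_0\dots X_k)$.

A \emph{state} of length $k$ is a quadruple $(W,X,Y,S)$, where $W$ is a set of bags and each element of $S\subseteq\Z_q$ is the weight of a tail in $W$ that ends at $(X,Y)$ and has length at most $k$. Its \emph{excess} is $|S|-k$.

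\begin{lemma}[extension]\label{lem:extend}
Suppose that there is no short link. Let $(W,X,Y,S)$ be a state of length $k\le L$, and let $Z,R$ be two bags outside $W$. Then
\[
        \lambda_Y(Z;X,R)\notin S+d_Y(X,Z).
\]
Hence there is a state of length $k+1$ on $W\cup\{Z,R\}$ that ends at $(Y,Z)$ and has the same excess.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:tripod} gives $a+\lambda_Y(X;Z,R)=0$ for some $a\in S$. Adding the feet $Z,R$ to a tail of weight $a$ then produces a short link. For the second assertion, prolong the old tails by $Z$, and add the tail $YZ$ with feet $X,R$.
\end{proof}

Call a set $U$ of bags \emph{uniform} if there are residues $\mu(X,Y)$ such that
\[
        \lambda_X(Y;A,B)=\mu(X,Y)\qquad\text{and}\qquad\mu(X,Y)+\mu(Y,X)=1
\]
for all distinct $X,Y,A,B\in U$. The weight of a bridge in a uniform set equals its length.

\begin{lemma}[rigidity]\label{lem:core}
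Suppose that a model has at least $3(q-1)$ bags and no short link. After multiplying all weights by a unit of $\Z_q$, there is a uniform set containing all but at most $q/40$ bags.
\end{lemma}

\begin{proof}
Start with the state given by one tail of length $1$. It has four bags and excess $0$. As long as possible, pass to a state of larger excess, adding at most $20$ bags and at most $20$ to the length.

This cannot be done $\lceil cq\rceil$ times. If it could, we would have enough unused bags to apply Lemma~\ref{lem:extend} until the length is $L+1$, obtaining at least $L+1+cq>q$ residues. So the process stops at a state $(W,X,Y,S)$ of length $k$, with $k,|W|\le20cq+4$, such that
\begin{equation}\label{eq:tight}
\text{for $j\le20$, a state of length $k+j$ with at most $20$ new bags has at most $|S|+j$ weights.}
\end{equation}
Let $U_0$ be the set of bags outside $W$.

\medskip
\textbf{Step 1: the feet do not matter.} Take distinct bags $X',Y',Z',R,R'\in U_0$. Extend the state twice, so that it ends at $(X',Y')$, and then once more to $(Y',Z')$. In the last extension, Lemma~\ref{lem:extend} shows that both $\lambda_{Y'}(Z';X',R)$ and $\lambda_{Y'}(Z';X',R')$ are new weights. By \eqref{eq:tight}, they are equal.

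Thus, within $U_0$, the residue $\lambda_{Y'}(Z';A,B)$ does not change when one of $A,B$ is replaced. It therefore depends only on $Y'$ and $Z'$, and we denote it by $\mu(Y',Z')$. We now use lower-case letters for bags of $U_0$, and put $\omega(xy)=\mu(x,y)+\mu(y,x)$. The weight of a bridge $x_0\dots x_j$ in $U_0$ is $\sum_i\omega(x_{i-1}x_i)$.

\medskip
\textbf{Step 2: labels on the bags determine $\omega$.} Extend the original state twice to a state that ends at $(v_0,v)$, with $v_0,v\in U_0$, and let $S'$ be its set of $|S|+2$ weights. Reserve two more bags of $U_0$, as feet for new tails. Let $U$ be the rest of $U_0$. At most $20cq+10\le q/40$ bags lie outside $U$.

Put $x_0=v$. For distinct $x_1,\dots,x_j\in U$ with $j\le4$, define
\begin{align*}
 P(x_0)&=\bigl(S'+\mu(v,v_0)\bigr)\cup\{0\},\\
 P(x_0\dots x_j)&=\bigl(P(x_0\dots x_{j-1})+\omega(x_{j-1}x_j)\bigr)\cup\{0\}.
\end{align*}
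In each line, the first set on the right consists of weights of bridges of length at most $L$, so it does not contain $0$. Hence $|P(x_0\dots x_j)|=|S|+3+j$. Moreover, for any further bag $z\in U$, the elements of $P(x_0\dots x_j)+\mu(x_j,z)$ are weights of tails that end at $(x_j,z)$ and have length at most $k+3+j$.

Consider two such sequences with the same last bag $y$, of lengths $j'$ and $j$, where $1\le j'\le j\le4$. Their tails together use at most $15$ bags outside $W$. By \eqref{eq:tight}, the set $P$ of the first sequence is contained in that of the second. So $P(x_0\dots x_j)$ depends only on $j$ and $y=x_j$. Calling it $P_j(y)$, we have
\[
        P_1(y)\subset P_2(y)\subset P_3(y)\subset P_4(y).
\]
For $j=2,3,4$, let $\alpha_j(y)$ be the only element of $P_j(y)\setminus P_{j-1}(y)$. For $j\ge2$ and distinct $x,y\in U$ we have $P_j(y)=(P_{j-1}(x)+\omega(xy))\cup\{0\}$. It follows that
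\[
        \alpha_3(y)=\alpha_2(x)+\omega(xy),\qquad \alpha_4(y)=\alpha_3(x)+\omega(xy).
\]
Subtracting gives $\alpha_4(y)-\alpha_3(y)=\alpha_3(x)-\alpha_2(x)$ for all $x\ne y$. Hence $\alpha_3-\alpha_2$ is a constant $g$, and
\[
        \omega(xy)=g+\alpha_2(y)-\alpha_2(x).
\]

\medskip
\textbf{Step 3: the labels are constant.} Since $\omega$ is symmetric, $2\alpha_2(x)=2\alpha_2(y)$. So $\alpha_2$ is constant, or $q$ is even and $\alpha_2$ takes two values that differ by $q/2$. A bridge of length $j$ in $U$ from $x$ to $y$ has weight $jg+\alpha_2(y)-\alpha_2(x)$.

Taking $x,y$ with equal labels shows that the order of $g$ exceeds $L>q/2$. Thus $g$ is a unit. If $x,y$ had different labels, a bridge of length $q/2$ between them would be a short link. Therefore $\omega(xy)=g$ throughout $U$, and we multiply the weights by $g^{-1}$.
\end{proof}

To reach the exact bound, we cannot afford to waste the bags outside the uniform set.

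\begin{proposition}[rigid models]\label{prop:rigid}
Let $H$ be subcubic with $n$ vertices, $m\ge3$ edges and $\sigma$ stubs. A model with at least $m(q-1)+n+\sigma$ bags and no short link contains a zero embedding of $H$.
\end{proposition}

\begin{proof}
Let $U$ be the uniform set from Lemma~\ref{lem:core}, and let $E$ be the set of other bags. Consider a bridge of length at most $2$ whose last two bags and last two feet lie in $U$. Prolonging it by $j$ bags of $U$ adds $j$ to its weight, and for $0\le j\le L-2$ the result is not a link. So
\begin{equation}\label{eq:range}
\text{the weight of such a bridge is represented by an integer in $[1,cq+2]$.}
\end{equation}

For each $X\in E$, choose a route $AA'XB'B$ with $A,A',B',B\in U$, and call it the \emph{segment} of $X$. Choose the segments to be disjoint. Fix $X$, and take two bags $R,R'\in U$ outside its segment. In the following bridges, all feet that are not specified are taken in $U$.

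Let $p$ be the weight of the bridge $XA'A$ with feet $B',R$ at $X$. We claim that $p\ne1$. Let $p_1$ be the weight of the bridge $A'A$ with feet $X,R'$ at $A'$, and let $p_2$ be that of the bridge $A'R'$ with feet $X,A$ at $A'$. By \eqref{eq:tripod}, $p_1+p_2$ is the weight of a bridge $AA'R'$ in $U$, which is $2$. Then \eqref{eq:range} forces $p_1=p_2=1$. On the other hand, $p-p_1$ is the weight of the bridge $XA'$ with feet $B',R$ at $X$ and $A,R'$ at $A'$, so it is not $0$. This proves the claim.

Hence $2\le p\le cq+2$. The same holds for the weight $p'$ of the bridge $XB'B$ with feet $A',R$ at $X$. Put $y_X=p+p'-4$, an integer in $[0,2cq]$. Consider a bridge that runs along the segments of the bags in some set $E'\subseteq E$, and has all its other bags and its feet in $U$. Its weight is
\begin{equation}\label{eq:surplus}
        \text{its length}+\sum_{X\in E'}y_X.
\end{equation}

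All the segments together contain at most $q/8$ bags. If $\sum_{X\in E}y_X\ge q/4$, choose $E'$ for which the sum lies in $[q/4,q/3]$. Then \eqref{eq:surplus} gives a link of length at most $3q/4$, a contradiction. So $y=\sum_{X\in E}y_X<q/4$.

Now place the vertices of $H$ and the exits of its stubs in distinct bags of $U$. Represent one edge by a route of length $q-y$ that contains all the segments in its interior. Represent every other edge by a route of length $q$ in $U$. This uses $m(q-1)+n+\sigma-y$ bags, including all of $E$, so the routes can be chosen internally disjoint and avoiding the bags already used.

For the branch vertex in a bag, take the centre of the tripod formed by that bag and its neighbours along these routes and stubs. If there are fewer than three neighbours, complete the tripod with arbitrary bags of $U$. By \eqref{eq:surplus}, every path has weight $0$.
\end{proof}

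\subsection{Models with few switch values}

We first relate switches to bridges. A bridge \emph{joins} two disjoint tripods $(X;A_1,A_2,A_3)$ and $(X';A_1',A_2',A_3')$ if it has the form $XA_i\dots A'_jX'$ and its feet are the other four bags of the tripods.

\begin{lemma}[switches control bridges]\label{lem:triangle}
Let $U$ be a set of at least ten bags.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If a bridge of length $1$ in $U$ has weight $e$, then $2e$ is a sum of ten elements of $T(U)\cup-T(U)$.
\item The weight modulo $K(U)$ of a bridge in $U$ joining two given disjoint tripods does not depend on the bridge.
\item Among any $2n\ge4$ disjoint tripods in $U$ there are $n$ such that every bridge in $U$ joining two of them has weight in $K(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the bridge be $XY$, with feet $A,B$ at $X$ and $C,D$ at $Y$. Take a tripod $(Z;E,F,G)$ on four other bags. Let $p$ be the weight of the bridge $XAEZ$ with feet $Y,B$ and $F,G$. Let $p'$ be the weight of the bridge $YCFZ$ with feet $X,D$ and $E,G$. By \eqref{eq:tripod},
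\begin{align*}
 w(BXYCFZG)-w(BXAEZG)&=e+p'-p,\\
 w(DYXAEZG)-w(DYCFZG)&=e+p-p'.
\end{align*}
In each line, the two routes reduce to the same route of four bags after five deletions in total. Adding the lines proves (a).

(b) Given two such bridges, each tripod has a bag that is a foot of both. Prolong the bridges into these two feet. This adds the same amount to both weights, and produces two routes with the same first two and the same last two bags.

(c) Write $p(\tau,\tau')\in\Z_q/K(U)$ for the weight in (b); it is symmetric. A bridge from $\tau$ to $\tau''$ may be taken through the centre of a third tripod $\tau'$, so
\[
        p(\tau,\tau'')=p(\tau,\tau')+p(\tau',\tau'').
\]
Exchanging $\tau'$ and $\tau''$ and adding gives $2p(\tau',\tau'')=0$. A cyclic group has at most two solutions of $2x=0$. Hence the tripods fall into at most two classes, within each of which $p$ vanishes.
\end{proof}

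\begin{lemma}[homogeneous sets]\label{lem:ramsey}
For all $M$ and $s$ there is $k$ with the following property. Suppose that the bridges of length $1$ in a set of $k$ bags have at most $M$ different weights. Then we can choose $s+1$ of these bags, labelled $0,\dots,s$, and residues $g$, $h$ and $\mu(X,Y)$, where $g$ is one of those weights, so that the chosen bags satisfy:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $\mu(X,Y)+\mu(Y,X)=g$, and $\lambda_X(Y;A,B)=\mu(X,Y)$ whenever $Y,A,B$ are on the same side of $X$ in the order;
\item $d_X(A,B)=\mu(X,A)+\mu(X,B)$ if $A,B$ are on the same side of $X$, and $d_X(A,B)=\mu(X,A)+\mu(X,B)+h$ otherwise;
\item either $2h=0$, or for all $A<A'<X<B<B'$ the path in $X^+$ from $o(XA)$ to $o(XA')$ is disjoint from the path from $o(XB)$ to $o(XB')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the bags. By Ramsey's theorem, there is a set $V$ of $4s+7$ bags in which two things hold. The weight of a bridge of length $1$ depends only on the relative order of its six bags, and the two paths in (c) are always disjoint or never disjoint. Choose every fourth bag of $V$, leaving three bags unchosen at each end.

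Fix a chosen bag $X$, and let $Y,A,B>X$ lie in $V$. Consider the bridge $XY$ with feet $A,B$ at $X$ and the two smallest bags of $V$ as feet at $Y$. It shows that, for fixed $Y$, the residue $\lambda_X(Y;A,B)$ depends only on whether $Y$ is the first, second or third of the bags $Y,A,B$. Call these values $\alpha(Y)$, $\beta(Y)$ and $\gamma(Y)$.

Let $X<Y_1<Y_2$, with bags of $V$ in both gaps and after $Y_2$. Compute $d_X(Y_1,Y_2)$ from \eqref{eq:tripod}, taking the third bag between $X$ and $Y_1$, between $Y_1$ and $Y_2$, and after $Y_2$. This gives
\[
        \beta(Y_1)+\gamma(Y_2)=\alpha(Y_1)+\gamma(Y_2)=\alpha(Y_1)+\beta(Y_2).
\]
A chosen bag $Y>X$ can play the role of $Y_1$ and also that of $Y_2$. Hence $\alpha(Y)=\beta(Y)=\gamma(Y)$, and we call this value $\mu(X,Y)$. The case $Y<X$ is symmetric.

For chosen $X<Y$, the sum $\mu(X,Y)+\mu(Y,X)$ is the weight of the bridge $XY$ with the two largest bags of $V$ as feet at $X$ and the two smallest as feet at $Y$. So it is a constant $g$. This proves (a), and the first half of (b) follows from \eqref{eq:tripod}.

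Now let $A<X<B$ be chosen bags, and let $R$ be the third largest bag of $V$. The residues
\[
        \mu(A,X)+\lambda_X(A;B,R)\qquad\text{and}\qquad\mu(B,X)+\lambda_X(B;A,R)
\]
are weights of bridges of length $1$ with fixed order types, so they are constant. Writing their sum as $2g+h$ proves the second half of (b).

Finally, suppose that the two paths in (c) meet. Traverse them in the same direction along their common subpath, and exchange their final parts. We obtain two paths, each from one of $o(XA),o(XA')$ to one of $o(XB),o(XB')$, which use all four ports and have the same total weight as before. By (b), $2h=0$.
\end{proof}

A \emph{spider} is a bag, its \emph{body}, with three disjoint sequences of further bags, its \emph{arms}. For $r\ge2$, an \emph{$r$-pair} consists of two disjoint spiders, one with arms of $r-1$ bags and one with arms of $r$ bags, subject to the following condition. Each of the nine bridges that run from one body out along an arm and then in along an arm to the other body is a link. The feet of these bridges are the first bags of the unused arms.

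\begin{lemma}[a progression or a pair]\label{lem:progression}
Let $D\ge2$, $r=D!$ and $s\ge12r$. The $s+1$ bags given by Lemma~\ref{lem:ramsey} contain an $r$-pair or a gadget with increments
\[
        \{0,\delta,2\delta,\dots,(s-4)\delta\}.
\]
Here $\delta$ has order greater than $D$, and either $\delta=2g$, or $2\delta=2g$ and $\delta$ is the value of a switch among these bags.
\end{lemma}

\begin{proof}
Suppose first that $2g$ has order at most $D$. Place the two bodies in the lower half of the order, and let every arm alternate between the upper and lower halves, starting in the upper half. Each of the nine bridges then alternates between the halves and has length $2r$. By Lemma~\ref{lem:ramsey}(a) and (b), its weight is $2rg=0$.

Now let the order of $2g$ exceed $D$. If $2h=0$, consider the routes
\[
        0,\ 1,\ 2,\ \dots,\ i,\ s-1,\ s\qquad(1\le i\le s-3).
\]
Their weights form a progression with difference $\delta=g+h$. This is the value of a switch, and $2\delta=2g$. Taking $i=1$ as the base route gives the gadget.

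If $2h\ne0$, we visit most bags twice. For $1\le i\le s-3$, follow the sequence
\[
        s,\ 1,\quad 3,\,2,\quad 4,\,3,\quad\dots,\quad i+1,\,i,\quad s-1,\ 0,
\]
which for $i=1$ is the route $s,1,s-1,0$. No port is used twice. Every inner term is smaller than both its neighbours or larger than both, and a bag that occurs twice does so once in each way. By Lemma~\ref{lem:ramsey}(c), the two visits are disjoint. Thus the sequence describes a path from $o(s\,1)$ to $o((s-1)\,0)$, of weight
\[
        \mu(1,s)+(2i-1)g+\mu(s-1,0).
\]
These paths form the gadget, with $\delta=2g$.
\end{proof}

\begin{lemma}[many pairs]\label{lem:pairs}
For all $r$ and $k$ there is $C'$ with the following property. Let $H$ be subcubic with $n$ vertices, $m$ edges and any stubs. If $|U|\ge C'(n+m)$ and every set of $k$ bags in $U$ contains an $r$-pair, then $U$ contains a zero embedding of $H$.
\end{lemma}

\begin{proof}
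Put $N=\lfloor|U|/6r\rfloor$. Choose at random $N$ spiders with arms of $r-1$ bags and $N$ spiders with arms of $r$ bags, all disjoint. Two spiders of different types occupy a uniformly random sequence of $6r-1$ distinct bags. Such a sequence can be generated by first choosing a random set of $k$ bags, so the two spiders form an $r$-pair with probability at least $k^{-6r}$.

For some choice, therefore, the graph of $r$-pairs on our $2N$ spiders has at least $k^{-6r}N^2$ edges. By Theorem~\ref{thm:dense}, if $C'$ is large, it contains the graph obtained from $H$ by subdividing each edge once. Realize every edge of this subgraph by a link, using different arms for different edges at each spider. Unused arms provide the stubs.
\end{proof}

\subsection{Connectors of nearly optimal size}

Plain switches cost five bags for each new residue in the worst case. The next lemma brings this cost down to $1+\eps$.

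\begin{lemma}[connectors]\label{lem:connector}
There are absolute constants $C$, $k$ and $r$ such that, for every set $U$ of bags, with $K=K(U)$ and $\kappa=|K|$, one of the following holds:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item deleting some set of at most $\eps\kappa+C$ bags leaves a set $U'$ with $K(U')\ne K$;
\item $U$ contains a $K$-connector with at most $(1+\eps)\kappa+C$ bags;
\item deleting some set of at most $(1+\eps)\kappa+C$ bags leaves a set in which any $k$ bags contain an $r$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $j$ with $2^j\ge100j/\eps$, and put
\[
        M=2\cdot3^{10j},\qquad D=\lceil150M/\eps\rceil,\qquad r=D!.
\]
Choose $s\ge12r$ with $s+1\le(1+\eps/2)(s-4)$. Take $k\ge10$ from Lemma~\ref{lem:ramsey}, and put $C=10j+s+1$. Assume that (i) fails.

Let $K'$ be a subgroup of $K$. A \emph{completion} of $K'$ is a concatenation of at most $\kappa/|K'|$ switches whose set $I$ of increments satisfies $I+K'=K$; we allow the empty concatenation. A completion can be built greedily, provided that the total number of bags used or forbidden stays at most $\eps\kappa+C$. Indeed, the available switches then generate $K$. So if $I+K'\ne K$, the value of one of them does not stabilize $I+K'$, and appending that switch adds a coset of $K'$.

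\medskip
\textbf{Step 1: many switch values.} Call a concatenation of $j$ switches \emph{rich} if it has $2^j$ distinct increments. Choose disjoint rich gadgets greedily, stopping if their number reaches $N=\lfloor2\kappa/2^j\rfloor+1$. They use at most $\eps\kappa/10+5j$ bags.

Suppose that we find $N$ of them. Let $K'$ be the stabilizer of the set of increments of their concatenation. This set contains $0$, and hence $K'$, and it is contained in $K$. If $|K'|\le2^{j-1}$, Theorem~\ref{thm:kneser} shows that it has more than $N2^{j-1}>\kappa$ elements, which is impossible. So $|K'|>2^{j-1}$, and a completion of $K'$ needs at most $\eps\kappa/10$ further bags. Appending it gives (ii).

Otherwise no rich gadget remains. Among the remaining bags, take a maximal family of disjoint switches whose values have distinct subset sums, and let $I$ be the set of these sums. The family has fewer than $j$ members. Every remaining switch disjoint from it has its value in $I-I$, a symmetric set of size at most $3^j$.

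Delete this family and the rich gadgets, and call the rest $U_1$. We have deleted at most $\eps\kappa/10+10j$ bags. If $|U_1|<k$, then (iii) holds vacuously. Otherwise Lemma~\ref{lem:triangle}(a) shows that the weights of the bridges of length $1$ in $U_1$ form a set $\mathcal C$ with $|\mathcal C|\le M$ and $2g\in K$ for all $g\in\mathcal C$.

\medskip
\textbf{Step 2: a reserve.} Let $\Delta$ be the set of $\delta\in K$ of order greater than $D$ such that $\delta=2g$ or $2\delta=2g$ for some $g\in\mathcal C$. Then $|\Delta|\le3M$. For each $\delta\in\Delta$, set aside a completion of $\langle\delta\rangle$ in $U_1$. These use at most $3M\cdot5\kappa/D\le\eps\kappa/10$ bags in total.

\medskip
\textbf{Step 3: progressions.} We now build a gadget from the other bags of $U_1$. Let $I\subseteq K$ be its current set of increments, initially $\{0\}$. Suppose that some $k$ unused bags contain no $r$-pair. By Lemmas~\ref{lem:ramsey} and~\ref{lem:progression}, they contain a gadget on $s+1$ bags with increments $\{0,\delta,\dots,(s-4)\delta\}$, where $\delta\in\Delta$. Append it.

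If the new set of increments contains a coset of $\langle\delta\rangle$, then appending the reserved completion gives a $K$-connector, and we stop. If it does not, then none of the sets $I+\{0,\delta,\dots,i\delta\}$ with $i\le s-4$ is invariant under $\delta$. Each is then strictly larger than the preceding one, so the number of increments has grown by at least $s-4$.

Consequently, at most $\kappa/(s-4)+1$ gadgets are appended, using at most $(1+\eps/2)\kappa+s+1$ bags. The three steps together use at most $(1+\eps)\kappa+C$ bags. We finish with (ii), or else the process stops because any $k$ unused bags contain an $r$-pair, which is (iii).
\end{proof}

\subsection{Models with a short link}

It remains to supply the connectors used in Theorem~\ref{thm:upper}. When they do not exist, we save a positive proportion of all the bags.

\begin{proposition}[flexible models]\label{prop:flexible}
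Let $H$ be subcubic with $m\ge3$ edges, no isolated vertices and any stubs, and let $0\le t\le\min\{6,m-1\}$. Fix a short link in a model with at least $m(q-1)$ bags. Then the model contains a zero embedding of $H$, or it contains $t$ disjoint $\Z_q$-connectors, disjoint from the link, each with at most $(1+\eps)q+C$ bags.
\end{proposition}

\begin{proof}
Remove the bags of the link, and apply Lemma~\ref{lem:connector} repeatedly to the set $U$ of remaining bags. In outcome (i), discard the bags in question. In outcome (ii), set the connector aside. In outcome (iii), discard the bags in question and stop. Also stop once $m$ connectors have been set aside.

The subgroup $K(U)$ can only shrink, and its order is at least halved by each outcome (i). These outcomes therefore cost at most $2\eps q+C(1+\log_2q)$ bags in total.

Let $j$ be the number of connectors found while $K(U)=\Z_q$. If $j\ge t$, we are done, so assume that $j\le\min\{5,m-2\}$. Once $K(U)\ne\Z_q$, each outcome (ii) or (iii) costs at most $(1+\eps)q/2+C$ bags. If outcome (iii) occurs while $K(U)=\Z_q$, then it comes after exactly $j$ connectors, and $j+1\le(m+j)/2$. In either case, the total number of bags removed is at most
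\[
 (1-c)q+5+2\eps q+C(1+\log_2q)+(1+\eps)\frac{m+j}{2}\,q+Cm.
\]
We have $1-c+(m+j)/2\le(1-c/10)m$. This follows from $j\le m-2$ when $m\le10$, and from $j\le5$ when $m\ge11$. Since $\eps=c/100$ and $q$ is large, the final set $U^*$ has at least $cmq/20$ bags.

Let $n\le2m$ be the number of vertices of $H$. If we stopped in outcome (iii), Lemma~\ref{lem:pairs} gives a zero embedding in $U^*$.

Otherwise we have disjoint connectors $Q_1,\dots,Q_m$. Each $Q_i$ is a $K(U_i)$-connector contained in a set $U_i\supseteq U^*$. Choose $2n$ disjoint tripods in $U^*$, and select $n$ of them by Lemma~\ref{lem:triangle}(c). Use their centres as branch vertices. For the $i$th edge of $H$, join the two corresponding tripods by a bridge along the base route of $Q_i$. At each tripod, leave in different directions for different edges, and use the remaining directions for stubs.

The same two tripods are joined by a bridge in $U^*$, whose weight lies in $K(U^*)\subseteq K(U_i)$. By Lemma~\ref{lem:triangle}(b) applied to $U_i$, the weight of the bridge through $Q_i$ also lies in $K(U_i)$. A suitable increment of $Q_i$ changes it to $0$. Doing this for every edge gives a zero embedding of $H$.
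\end{proof}

\section{Open problems}

The question of~\cite{DDS} remains open for $q<q_0$. Our argument spends a bounded number of extra bags at each link and connector, and this cannot be afforded when $q$ is small. A first step would be to decide, for fixed $q$, whether $f(H,q)=m(q-1)+n$ for all sufficiently large subcubic graphs $H$.

The parameter $s_q(H)$ is finite for every graph $H$, and one may ask whether $s_q(H)=m(q-1)+n$ holds with no restriction on the degrees. Our induction uses the degree bound to make a single link pay for all the edges next to it. It would also be interesting to replace $\Z_q$ by a group far from cyclic, such as $\Z_p^d$, where the order of the group should no longer be the relevant quantity.

\end{document}
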